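\documentstyle[aps]{revtex}
\begin{document}
\draft
\title{Micro-canonical energy derivatives at all energies: sharp bounds and an
unconditional Lebowitz--Percus--Verlet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rugh's identities express energy derivatives of micro-canonical averages as
micro-canonical averages. We estimate them at all energies above the ground
state, phase transitions included, for Lennard-Jones type fluids at any density
and for lattice systems with bounded interactions of finite range. For $N$
particles in dimension $d$ the variance of the kinetic energy is at most of order
$N^{2-1/d}$. The micro-canonical and kinetic temperatures agree to order
$N^{-1/d}$, and the $k$'th energy derivative of an average is at most of order
$N^{-k/2d}$ times the standard deviation of the observable. The formula of
Lebowitz, Percus and Verlet for the specific heat holds, with an explicit error,
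without any assumption on analyticity or on fluctuations. A smooth, translation
invariant lattice Hamiltonian attains these exponents in every dimension
$d\ge2$. It also shows that the fluctuation assumptions made by Rugh can fail
when two phases coexist.
\end{abstract}
\pacs{05.20.Gg, 05.20.-y, 05.70.Fh}

\section{Introduction}

An ergodic Hamiltonian system samples a single energy surface, and its
thermodynamics has to be read off from averages over that surface. In practice
one uses the kinetic energy $K$. Its mean is taken as the temperature, and its
variance gives the specific heat through a formula of Lebowitz, Percus and Verlet
(LPV) \cite{LPV}. Rugh \cite{R1,R2} showed that the energy derivative of a
micro-canonical average is again such an average, which gives exact expressions
for both quantities. To recover the two practical rules, he assumed in \cite{R2}
that $(\delta K)^2$ is of order $N$ and that the averages of $1/K$ and $1/K^2$ can
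be expanded accordingly. He expected the expansions to remain valid near a phase
transition.

Later derivations also rest on regularity hypotheses. Cancrini and Olla
\cite{CO} prove the LPV formula away from phase transitions. They assume uniform
bounds on four derivatives of the finite-volume free energy, and bounds on energy
derivatives of the micro-canonical averages. Davis {\it et al} \cite{Davis} obtain
an exact version for systems whose specific heat is constant. Georgii
\cite{Georgii} proves the equivalence of ensembles for superstable interactions
with phase transitions allowed, but as a limit theorem without a rate. Yet the
transition region is where the formula is used to detect negative specific heats
\cite{CG}, and in simulations the distribution of $K$ can have two peaks there
\cite{JSZ}.

Below we remove these hypotheses (Theorem 1) and show that the resulting
exponents are optimal (Theorem 2). The upper bounds come from one inequality for
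two independent copies of the system. If their kinetic energies differ by $r$, we
cut both copies and exchange pieces so as to even out the difference. This costs
a surface term $L^{d-1}$, where $L$ is the side of the box. It gains $r^2/N$,
because the kinetic entropy is strictly concave. Hence $r$ cannot be much larger
than $L^{d-1/2}$.

Several ingredients are borrowed. Gluing boxes is the classical route to the
concavity of the entropy \cite{Ruelle}. Exchanging regions between two copies was
used by Sheffield \cite{Sheffield} to prove log-concavity for random surfaces. The
effect of the kinetic term on the equivalence of ensembles is discussed in
\cite{CK}. Our control of dense regions is a variant of Ruelle's superstability
argument \cite{Ruelle70}.

There are three examples. The first two prove the basic inequality for lattice
systems and for particles in a box. The third shows that the bounds are attained.

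\section{Energy Derivatives}

Let $H=K+U(q)$, where $K=\frac12\sum_{i=1}^n p_i^2$, and put $a=n/2$ and $b=a-1$.
We consider two classes of systems.

\begin{itemize}
\item[(A)] {\it Lattice systems}, $d\ge1$. Each of the $N=L^d$ sites of
$\Lambda=\{1,\dots,L\}^d$ carries a variable $q_x$ in a flat torus of fixed
dimension $D$, so that $n=DN$. The potential is
$U=\sum_{X\subset\Lambda}\Psi_X(q_X)$. The $\Psi_X$ are measurable and uniformly
bounded, and they vanish when the diameter of $X$ exceeds a fixed range. We write
$\lambda$ for normalized Haar measure.

\item[(B)] {\it Particles}, $d\ge2$. There are $N$ particles in
$\Lambda=[0,L)^d$, with $L$ an integer and reflecting walls. Here $n=dN$,
$U=\sum_{i<j}\psi(q_i-q_j)$ and $\lambda=dq/N!$. The pair potential is even,
measurable, bounded below, and bounded outside every neighborhood of the origin.
For some $\alpha>d+1$ it is $O(|x|^{-\alpha})$ at infinity. It is also
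superstable: there are $A>0$ and $B\ge0$ such that every finite configuration
$\gamma$ satisfies
\begin{equation}
U(\gamma)\ge A\sum_z n_z^2-B|\gamma| , \label{eq:ss}
\end{equation}
where $n_z$ is the number of particles in the unit lattice cube $z$. The
untruncated Lennard-Jones potential in two or three dimensions belongs to this
class \cite{Ruelle70}.
\end{itemize}

Fix $0<\epsilon<1$. We call the energy $E$ {\it admissible} if
\begin{equation}
E\le N/\epsilon ,\qquad \lambda\{U\le E-\epsilon N\}\ge e^{-N/\epsilon},
\label{eq:adm}
\end{equation}
and if, in case (B), $\epsilon\le N/L^d\le1/\epsilon$. The second condition in
(\ref{eq:adm}) only asks that the configurational entropy per particle be finite
somewhat below $E$. In the thermodynamic limit this holds, for a suitable
$\epsilon$, at every energy per particle above the ground state value
\cite[Section 3.3]{Ruelle}. In particular it does not exclude phase transitions.

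Integrating out the momenta gives the micro-canonical law of $q$~:
\begin{equation}
P_E(dq)=\frac{(E-U)_+^b}{Z(E)}\,\lambda(dq),\qquad
Z(E)=\int(E-U)_+^b\,d\lambda . \label{eq:P}
\end{equation}
Under this law $K=E-U$, and the entropy is $S=\log Z+{\rm const}$. We write
$\langle\cdot\rangle$ for the average, $\delta\phi=\phi-\langle\phi\rangle$ and
$\sigma_\phi^2=\langle(\delta\phi)^2\rangle$. An {\it observable} is a measurable
function of $q$ that is bounded on $\{U\le E+1\}$. The temperature is $T=1/S'$ and
the specific heat is $c=1/T'$. Differentiating (\ref{eq:P}) gives
\begin{equation}
\frac1T=b\Big\langle\frac1K\Big\rangle,\qquad
\frac1c=\frac1b-\frac{b-1}{b}\,\frac{\sigma_{1/K}^2}{\langle1/K\rangle^2},\qquad
\frac{\partial\langle\phi\rangle}{\partial E}
=b\Big\langle\frac{\delta\phi}{K}\Big\rangle . \label{eq:exact}
\end{equation}
These are Rugh's identities for the vector field $p/2K$ \cite{R2}; see also
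\cite{PHT}. Finally put
\[
\kappa=\langle K\rangle,\qquad T_c=\frac{\kappa}{a},\qquad
v=\frac{\langle(\delta K)^2\rangle}{\kappa^2},\qquad \eta=N^{-1/(2d)} .
\]
Note that $\eta N$ is of order $L^{d-1/2}$.

From now on $N$ is large. The letter $C$ denotes a positive constant that may
change from line to line. It depends only on $d$, on $\epsilon$ and on the bounds
imposed on the interaction, and so do the constants in $O(\cdot)$.\\

\noindent\underline{Theorem 1 :}
{\em In cases (A) and (B) the following hold at every admissible energy.

(i) The mean $\kappa$ lies between $N/C$ and $CN$, and
\begin{equation}
P_E(|\delta K|\ge r)\le Ce^{-r^2/(CN)}\quad\mbox{for }r\ge CL^{d-1/2},
\qquad \langle(\delta K)^2\rangle\le CN^{2-1/d}. \label{eq:tail}
\end{equation}

(ii) The specific heat and the two temperatures satisfy
\begin{equation}
\frac1c=\frac2n-v+O\big(\eta\,(v+N^{-1})\big),\qquad
1-\frac{T_c}{T}=\frac2n-v+O\big(\eta\,(v+N^{-1})\big). \label{eq:LPV}
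\end{equation}
In particular $|T_c/T-1|\le CN^{-1/d}$ and $1/c\ge-CN^{-1/d}$.

(iii) For every observable,
\begin{equation}
\frac{\partial\langle\phi\rangle}{\partial E}
=-\frac{\langle\delta\phi\,\delta K\rangle}{aT_c^2}
+O\big(\sigma_\phi\,(\eta\sqrt v+N^{-1})\big). \label{eq:first}
\end{equation}

(iv) For every fixed $k$, and $N$ large depending on $k$,
\begin{equation}
\Big|\frac{\partial^k\langle\phi\rangle}{\partial E^k}\Big|
\le C_k\,\eta^k\sigma_\phi\quad(k\ge1),\qquad
\Big|\frac{\partial^kS}{\partial E^k}\Big|\le C_k\,\eta^k\quad(k\ge2).
\label{eq:higher}
\end{equation}}

The main step concerns two independent samples of $P_E$, with kinetic energies
$K$ and $K'$. In Sections IV and V we prove that
\begin{equation}
P_E\otimes P_E\,(|K-K'|\ge r)\le3e^{-r^2/(CN)}
\quad\mbox{for } r\ge CL^{d-1/2}. \label{eq:key}
\end{equation}
Here we deduce the theorem from (\ref{eq:key}).

Since $U\ge-CN$, there is a bound $K\le K_*=CN$. Put $\beta_*=b/K_*$, so that
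$\beta_*\ge1/C$. For $g\ge0$ and $0\le K\le K_*$ we have
$(K-g)_+\le Ke^{-g/K_*}$. Hence
\begin{equation}
Z(E-g)\le e^{-\beta_*g}Z(E), \label{eq:mono}
\end{equation}
which will be used in both proofs of (\ref{eq:key}).

Small values of $K$ are negligible. The total mass of $\lambda$ is at most
$e^{CN}$, and (\ref{eq:adm}) gives $Z(E)\ge(\epsilon N)^be^{-N/\epsilon}$. So there
is a constant $\epsilon_1>0$ such that, for every fixed $j\ge0$ and large $N$,
\begin{equation}
\big\langle K^{-j}\,{\bf 1}_{K\le\epsilon_1N}\big\rangle
\le(\epsilon_1N)^{-j}(\epsilon_1/\epsilon)^b\,e^{CN}\le e^{-N}. \label{eq:small}
\end{equation}
In particular $\kappa\ge\epsilon_1N/2$.

Integrating (\ref{eq:key}) gives
$\sigma_K^2=\frac12\langle(K-K')^2\rangle\le CL^{2d-1}$. By Chebyshev's
inequality, $|\delta K'|\le2\sigma_K$ with probability at least $3/4$. For
$r\ge2\sigma_K$ it follows that $P_E(|\delta K|\ge2r)$ is at most $4/3$ times the
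left side of (\ref{eq:key}). This proves (i).

Let $x=\delta K/\kappa$, and let $\|\cdot\|_p$ be the $L^p(P_E)$ norm. Splitting
the averages at $|\delta K|=CL^{d-1/2}$ and using (\ref{eq:tail}), we get
\[
\|x\|_p\le C_p\,\eta,\qquad \langle x^4\rangle\le C(\eta^2v+N^{-2}).
\]
Write
\begin{equation}
\frac\kappa K=1-x+R,\qquad R=\frac{x^2}{1+x}=x^2-xR . \label{eq:R}
\end{equation}
We have $R\le Cx^2$ when $K>\epsilon_1N$, and $R\le\kappa/K$ otherwise. So by
(\ref{eq:small}),
\begin{equation}
\|R\|_2\le C(\eta\sqrt v+N^{-1}). \label{eq:Rnorm}
\end{equation}
Put ${\cal E}=\eta(v+N^{-1})$. Since $\sqrt v\le C\eta$, both $\sqrt v\,\|R\|_2$
and $\|R\|_2^2$ are $O({\cal E})$. By (\ref{eq:R}) and the Cauchy--Schwarz
inequality,
\[
\langle\kappa/K\rangle=1+v+O({\cal E}),\qquad
\sigma^2_{\kappa/K}=v+O({\cal E}).
\]
We insert these in the formula for $1/c$ in (\ref{eq:exact}) and in
$T_c/T=(1-1/a)\langle\kappa/K\rangle$. As $v^2$, $v/N$ and $N^{-2}$ are all
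$O({\cal E})$, this gives (ii).

The last identity in (\ref{eq:exact}) reads
$\partial_E\langle\phi\rangle=(b/\kappa)\langle\delta\phi\,(R-x)\rangle$. Now
(iii) follows from (\ref{eq:Rnorm}). The error made in replacing $b$ by $a$ is
$O(\sigma_\phi/N)$.

For (iv) let $Y_j$ be the $j$'th derivative at $t=0$ of
$(1+t/K)^b(1+t/\kappa)^{-b}$. It is a universal polynomial in the quantities
$g_i=b(K^{-i}-\kappa^{-i})$, homogeneous of degree $j$ when $g_i$ is given degree
$i$. For $K>\epsilon_1N$ we have $|g_i|\le C_iN^{1-i}|x|$. Together with
(\ref{eq:small}) this gives $\|g_i\|_p\le C_{i,p}\,\eta^i$, and by H\"older's
inequality $\|Y_j\|_2\le C_j\eta^j$.

By (\ref{eq:P}), the change in $\langle\phi\rangle$ between the energies $E$ and
$E+t$ is a quotient of two functions of $t$. For $j<b$ their $j$'th derivatives at
$t=0$ are $\langle\delta\phi\,Y_j\rangle$ and $\langle Y_j\rangle$, with $Y_0=1$.
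The quotient rule gives the first bound in (\ref{eq:higher}). Further,
$S(E+t)-S(E)$ equals $b\log(1+t/\kappa)$ plus the logarithm of the same
denominator. This gives the second bound, since $N^{1-k}\le\eta^k$ for $k\ge2$.

\section{General Remarks}

\begin{itemize}
\item The LPV formula: The first equation in (\ref{eq:LPV}) is the LPV formula.
When $v=O(1/N)$, as assumed in \cite{R2}, its error is $O(N^{-1-1/(2d)})$. When
$Nv\to\infty$ it gives $1/c=-v(1+o(1))$. So the formula remains correct to leading
order even when the fluctuations are anomalous. Here $c$ is the specific heat of
the finite system, and we do not claim that $c/N$ converges.

\item Pressure: Taking the virial for $\phi$ in (\ref{eq:first}), when it is an
observable in the above sense, controls the step by which the LPV formula for the
derivative of the pressure is reached in \cite{R2}.

\item Chains: For lattice systems with $d=1$, (\ref{eq:tail}) gives
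$\langle(\delta K)^2\rangle\le CN$. The assumption of \cite{R2} on the variance is
then a theorem at all admissible energies.

\item Sharpness: Section VI shows that the exponents are optimal in class (A) for
every $d\ge2$. We do not prove this for class (B). At an ordinary first order
transition, droplet theory \cite{BCK} suggests a smaller maximal variance, of
order $N^{2d/(d+1)}$.

\item Dynamics: All statements concern ensemble averages. They apply to time
averages when the flow is ergodic.
\end{itemize}

\section{Example A : Lattice systems}

In case (A) we prove (\ref{eq:key}) by a version of the reflection principle for
random walks. Slice $\Lambda$ into layers according to the first coordinate. Let
$u_j$ be the sum of those $\Psi_X$ for which the last layer met by $X$ is the
$j$'th. Then $U=\sum_ju_j$ and $|u_j|\le CL^{d-1}$. For two configurations $q$ and
$q'$ put
\[
\Delta_j=\sum_{i\le j}(u_i-u_i') .
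\]
This depends only on the first $j$ layers, and $\Delta_L=K'-K$.

Let $\tau$ be the first $j$ with $\Delta_j\ge r/2$. Exchange $q$ and $q'$ in all
layers beyond $\tau$. Call the results $\zeta$ and $\zeta'$, where $\zeta$ agrees
with $q$ in the first $\tau$ layers. The exchange does not alter $\tau$. It is
therefore an involution of the set where $\tau$ is defined, and it preserves
$\lambda\otimes\lambda$. We have $r/2\le\Delta_\tau\le r/2+CL^{d-1}$, and only
$O(L^{d-1})$ interaction terms cross the cut. Hence
\begin{equation}
U(\zeta)\le U(q')+r/2+CL^{d-1},\qquad U(\zeta')\le U(q)-r/2+CL^{d-1}.
\label{eq:refl}
\end{equation}

Suppose that $K>0$ and $K'-K\ge r$. Then $\tau$ is defined and $r\le K_*$. With
$g=r^2/(8K_*)$ we have
\[
(K'-r/2-g)(K+r/2-g)\ge KK'+r^2/4-g(K+K')\ge KK' ,
\]
and both factors on the left are positive. By (\ref{eq:refl}),
\[
(KK')^b\le(E_1-U(\zeta))_+^b\,(E_1-U(\zeta'))_+^b,\qquad E_1=E-g+CL^{d-1}.
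\]
For $r\ge CL^{d-1/2}$ we have $E_1\le E-g/2$. Integrating and using
(\ref{eq:mono}), we find
\[
P_E\otimes P_E\,(K'-K\ge r)\le Z(E_1)^2/Z(E)^2\le e^{-\beta_*g}.
\]
By symmetry, (\ref{eq:key}) follows.

\section{Example B : Interacting particles}

In case (B) the exchange must also conserve the number of particles, and the
energy near a cut is not bounded a priori. We first show that missing particles
can be replaced at bounded cost. Then we exclude dense regions, and finally we
make two cuts.

We regard configurations as finite subsets of $\Lambda$, with the measure
$\sum_m dq_1\cdots dq_m/m!$. This measure is a product over disjoint regions, and
a region of volume $V$ has total mass $e^V$. Let $Z_m(E')$ be the integral of
$(E'-U)_+^b$ over the $m$-particle configurations. The exponent $b=dN/2-1$ is kept
fixed, so that $Z_N=Z$.\\

\noindent{\it Insertion.} There are constants $C_1,C_2\ge1$ such that
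\begin{equation}
Z_m(E')\le C_1Z_{m+1}(E'+C_2)\quad\mbox{for all $m<N$ and all $E'$}.
\label{eq:ins}
\end{equation}
To see this, choose $r_0$ so that a ball of radius $r_0$ has volume $\epsilon/2$.
Given $\gamma$ with $m$ particles, the points $x\in\Lambda$ at distance at least
$r_0$ from $\gamma$ fill a volume of at least $L^d/2$. The integral of
$\sum_{y\in\gamma}|\psi(x-y)|$ over these points is at most
$N\int_{|x|\ge r_0}|\psi|\le CL^d$. By Markov's inequality, the sum is at most
$C_2$ on a set of volume at least $L^d/4\ge\epsilon(m+1)/4$. Placing the new
particle in this set gives (\ref{eq:ins}) with $C_1=4/\epsilon$.\\

\noindent{\it Dense slabs.} Divide $\Lambda$ into the slabs $j-1\le x_1<j$, for
$j=1,\dots,L$. Let $\gamma_I$ be the part of $\gamma$ in the slabs $j\in I$, and
let $n_I=|\gamma_I|$. Put $e_j=\sum n_z^2$, summed over the cubes of slab $j$. Then
\[
n_j\le e_j,\qquad n_j\le(L^{d-1}e_j)^{1/2}.
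\]
For $x$ in the cube $z$ and $y$ in the cube $z'$ we have
$\psi(x-y)\ge-C(1+|z-z'|)^{-\alpha}$. If $|x-y|\ge1$, then $|\psi(x-y)|$ is at most
$C(1+|z-z'|)^{-\alpha}$. Summing over cubes and using the Cauchy--Schwarz
inequality, we see that the interaction between slab $i$ of $\gamma$ and slab $j$
of $\gamma'$ is at least $-w_{i-j}(e_ie'_j)^{1/2}$, where
\begin{equation}
w_k=C(1+|k|)^{d-1-\alpha},\qquad \sum_k(1+|k|)\,w_k<\infty . \label{eq:w}
\end{equation}
If $|i-j|\ge2$, this interaction is also at most $w_{i-j}(e_ie'_j)^{1/2}$. We
claim that
\begin{equation}
P_E\big(\max_je_j>M\big)\le e^{-M/C}\quad\mbox{for }M\ge CL^{d-1}.
\label{eq:dense}
\end{equation}

Fix $\gamma$ with $e_{j_0}=\max_je_j>M$. We look for an interval of slabs whose
removal lowers the energy substantially, and we find it by averaging. Let $I$
consist of the slabs within distance $k$ of $j_0$, where $k$ is random with
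$\Pr(k\ge l)=(1-t)^l$ and $t$ is a small constant. Then
$\pi_i=\Pr(i\in I)=(1-t)^{|i-j_0|}$ satisfies
\[
\sum_i\pi_i\le2/t,\qquad \Pr(i\in I,\ j\notin I)\le t\,|i-j|\,\pi_i .
\]
Put $X=\sum_i\pi_ie_i$. Then $X\ge e_{j_0}$ and
$\sum_i\pi_i\sqrt{e_i}\le(2X/t)^{1/2}$. By (\ref{eq:ss}),
\[
U(\gamma)-U(\gamma_{I^c})\ge A\sum_{i\in I}e_i-Bn_I
-\sum_{i\in I,\,j\notin I}w_{i-j}(e_iX)^{1/2}.
\]
By (\ref{eq:w}), the mean of the last sum is at most $C\sqrt t\,X$. We fix $t$ so
that this is at most $AX/4$.

The mean of $n_I$ is at most $(2L^{d-1}X/t)^{1/2}$, and the mean of $|I|$ is at
most $2/t$. Let $C_3=\max(C_2,C_1/\beta_*)$. If $M\ge CL^{d-1}$, the mean of
$(B+C_3)n_I+C_3|I|L^{d-1}$ is therefore at most $AX/4$. So some interval $I$
satisfies
\begin{equation}
U(\gamma)\ge U(\gamma_{I^c})+C_3\,(n_I+|I|L^{d-1})+AM/2 . \label{eq:gain}
\end{equation}

Now fix $I$ and write $V=|I|L^{d-1}$. The configurations that satisfy
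(\ref{eq:gain}) contribute to $Z(E)$ at most
\begin{eqnarray*}
\sum_{m=0}^N\frac{V^m}{m!}\,Z_{N-m}\big(E-C_3(m+V)-AM/2\big)
&\le& e^{C_1V}Z(E-C_3V-AM/2)\\
&\le& e^{-\beta_*AM/2}Z(E).
\end{eqnarray*}
Here we used (\ref{eq:ins}) $m$ times, and then (\ref{eq:mono}). There are at most
$L^2$ intervals, and $L^2\le e^{2L^{d-1}}$. This proves (\ref{eq:dense}).\\

\noindent{\it Two cuts.} Let $\gamma$ and $\gamma'$ be $N$-particle configurations
with $e_j,e'_j\le M$ for all $j$. Put
\[
u_j=\frac12\sum_{x\in\gamma_{\{j\}}}\ \sum_{y\in\gamma,\ y\ne x}\psi(x-y),
\]
so that $U(\gamma)=\sum_ju_j$. If $I$ is an interval or the complement of an
interval, then (\ref{eq:w}) gives
\begin{equation}
u_j\ge-CM,\qquad U(\gamma_I)\le\sum_{j\in I}u_j+CM . \label{eq:uj}
\end{equation}
The same bounds hold for $\gamma'$.

We use the theorem of Hobby and Rice \cite{HR} for two functions. It says that,
given two integrable functions on $[0,L]$, some subinterval (possibly degenerate)
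carries exactly half of the integral of each. Apply it to the step functions equal
to $n_j-n'_j$ and $u_j-u'_j$ on $[j-1,j)$. Let $\tau_j$ be the length of the part
of the subinterval that lies in $[j-1,j)$, and let
$\bar U=(U(\gamma)+U(\gamma'))/2$. Then
\begin{equation}
\sum_j\big(\tau_jn_j+(1-\tau_j)n_j'\big)=N,\qquad
\sum_j\big(\tau_ju_j+(1-\tau_j)u_j'\big)=\bar U . \label{eq:half}
\end{equation}
Both identities remain true when $\gamma$ and $\gamma'$ are interchanged.

There are $j_1\le j_2$ such that $\tau_j=1$ on $I=\{j_1<j<j_2\}$ and $\tau_j=0$ on
$I'=\{j<j_1\}\cup\{j>j_2\}$. Discard the particles in the slabs $j_1$ and $j_2$,
and form
\[
\zeta=\gamma_I\cup\gamma'_{I'},\qquad \zeta'=\gamma'_I\cup\gamma_{I'} .
\]
The two parts of $\zeta$ are separated by empty slabs, so by (\ref{eq:w}) their
interaction is at most $CM$. From (\ref{eq:uj}) and (\ref{eq:half}) we obtain
\[
N-2M\le|\zeta|\le N,\qquad U(\zeta)\le\bar U+CM ,
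\]
and likewise for $\zeta'$.

Suppose that $K,K'>0$ and $|K-K'|\ge r$. Then
$\sqrt{KK'}\le(K+K')/2-r^2/(8K_*)$, and hence
\[
(KK')^b\le(E_1-U(\zeta))_+^b\,(E_1-U(\zeta'))_+^b,\qquad
E_1=E+CM-\frac{r^2}{8K_*}.
\]
For fixed $j_1$ and $j_2$ the exchange only permutes the factors of a product
measure. The discarded slabs have total mass at most $e^{4L^{d-1}}$, and there are
at most $L^2$ choices of $(j_1,j_2)$. So, for $M\ge L^{d-1}$, the pairs under
consideration contribute to $Z(E)^2$ at most
\[
L^2e^{4L^{d-1}}\Big(\sum_{0\le m\le\min(2M,N)}Z_{N-m}(E_1)\Big)^2
\le e^{CM}Z(E_1+2C_2M)^2 ,
\]
by (\ref{eq:ins}).

Take $M=\epsilon_2r^2/N$, with $\epsilon_2$ a small constant. Then
$E_1+2C_2M\le E-r^2/(16K_*)$, and by (\ref{eq:mono}) the last bound is at most
$e^{-r^2/(CN)}Z(E)^2$. For $r\ge CL^{d-1/2}$ this $M$ is large enough for
(\ref{eq:dense}), which takes care of the pairs containing a dense slab. This
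proves (\ref{eq:key}) and completes the proof of Theorem 1.

\section{Example C : Two coexisting phases}

The expansions assumed in \cite{R2} are, in our notation,
\begin{equation}
\langle\kappa/K\rangle=1+v+o(N^{-1}),\qquad
\langle\kappa^2/K^2\rangle=1+3v+o(N^{-1}). \label{eq:Rugh}
\end{equation}

\noindent\underline{Theorem 2 :}
{\em For every $d\ge2$ there is a smooth, translation invariant interaction of
class (A), independent of $L$, with the following property. For all large $L$ there
is an energy $E_L$, admissible with a fixed $\epsilon$, at which
\[
\langle(\delta K)^2\rangle\ge N^{2-1/d}/C,\qquad
T_c/T-1\ge N^{-1/d}/C,\qquad 1/c\le-N^{-1/d}/C .
\]
The expansions (\ref{eq:Rugh}) do not both hold along $E_L$. Moreover, for every
$k\ge1$ the first bound in (\ref{eq:higher}) is attained, up to a constant, at an
energy $E_L+O(1/\eta)$.}\\

We build two phases that have the same free energy and the same energy at unit
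temperature, but different specific heats. A weak wall potential favors the phase
with the smaller specific heat by an amount of order $L^{d-1}$. An excess energy
$\xi$ favors the other phase by an amount of order $\xi^2/N$. The two effects
balance when $\xi$ is of order $L^{d-1/2}$. This coexistence is of a special kind,
since it has no latent heat in the thermodynamic limit.\\

\noindent{\it The two phases.} Put $\ell=L-1$, $\Lambda'=\{2,\dots,L\}^d$ and
$F=\{x\in\Lambda':x_2=L\}$. In this section $e_1,\dots,e_d$ are the unit vectors.
Each site carries angles $\theta_{x,1},\dots,\theta_{x,d}$. Define
\[
\chi_x=\log\cosh\Big(J\sum_{i=1}^d(\cos\theta_{x,i}+\cos\theta_{x-e_i,i})\Big),
\qquad x\in\Lambda' ,
\]
and let $\pi$ be the probability measure with density proportional to
$\exp\sum_x\chi_x$. Let $m$ and $m_F$ be the averages of $\cos\theta_{x,1}$ over
$\Lambda'$ and over $F$, and put
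\[
G_\pm=\{\pm m\ge1/2,\ \pm m_F\ge1/2\}.
\]
Rotating all angles by half a turn shows that $\pi(G_+)=\pi(G_-)$. We claim that
for large $J$ there is $\gamma_0>0$ such that
\begin{equation}
\pi(G_+\cup G_-)\ge1-e^{-\gamma_0\ell^{d-1}}\quad\mbox{for large }\ell .
\label{eq:peierls}
\end{equation}
This is a surface order estimate of a familiar type \cite{Pisztora}. We include a
proof because we need to control the face $F$ as well.

As in the decoration transformation \cite{Fisher}, write each $\cosh$ as a sum over
a spin $s_x=\pm1$, and put $s_x=0$ outside $\Lambda'$. Given the spins, the angles
are independent, with densities proportional to
$\exp(J(s_x+s_{x+e_i})\cos\theta_{x,i})$. The spins form an Ising model on
$\Lambda'$ with free boundary conditions. Each edge with unequal spins has relative
weight $\rho=1/I_0(2J)$, where $I_0$ is the modified Bessel function. Thus
$\rho\to0$ as $J\to\infty$.

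Call $Q\subset\Lambda'$ a droplet if $Q$ and its complement are non-empty and
connected, and $|Q|\le\ell^d/2$. Let $\partial Q$ be its edge boundary in
$\Lambda'$. We use two known facts.
\begin{itemize}
\item The isoperimetric inequality in a box gives $|\partial Q|\ge|Q|^{1-1/d}$
\cite{BL}.
\item The set $\partial Q$ is connected if edges of a common unit square are
regarded as adjacent \cite[Lemma 1]{Timar}.
\end{itemize}
If $x\in Q$ and $|\partial Q|=k$, the first fact places an edge of $\partial Q$
within distance $k^2$ of $x$. By the second, there are at most $C^k$ such droplets.

Put $\omega(Q)=|Q|/\ell+|Q\cap F|$. Then $|Q|/\ell\le|\partial Q|$. A line
perpendicular to $F$ through a point of $Q\cap F$ either lies in $Q$ or contains an
edge of $\partial Q$. Hence $\omega(Q)\le3|\partial Q|$.

The edges with unequal spins form a cut, and every cut is a disjoint union of
minimal cuts. So these edges are the disjoint union of the boundaries of certain
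droplets $Q_1,Q_2,\dots$, and the spins take a constant value $s$ outside
$\bigcup Q_i$. Conversely, take any family of droplets with disjoint boundaries.
Flipping them one after another shows that the probability that all their boundary
edges have unequal spins is at most $\prod\rho^{|\partial Q|}$. Expanding
$\prod_i(1+(e^{\omega(Q_i)}-1))$, we bound the expectation of
$\exp\sum_i\omega(Q_i)$ by
\[
\exp\sum_Q\omega(Q)(e^3\rho)^{|\partial Q|}
\le\exp\Big(2\ell^{d-1}\sum_{k\ge1}(Ce^3\rho)^k\Big)\le e^{\ell^{d-1}/40},
\]
provided $J$ is large. Here we used that $\omega$ is additive over sites and has
total mass $2\ell^{d-1}$.

Therefore, except with probability $e^{-\ell^{d-1}/40}$, the spins equal $s$ on a
fraction at least $19/20$ of $\Lambda'$ and of $F$. For a fraction at least $9/10$
of the sites $x$ in either set, we then have $s_x=s$ and $s_{x+e_1}\in\{s,0\}$. For
such $x$ the conditional mean of $s\cos\theta_{x,1}$ exceeds $9/10$ when $J$ is
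large. So the conditional means of $sm$ and $sm_F$ exceed $7/10$, and Hoeffding's
inequality gives (\ref{eq:peierls}). We now fix $J$.\\

\noindent{\it The Hamiltonian.} We need a smooth function $W(y;t_1,t_2)$ of an
angle $y$ and of two parameters with $|t_1|,|t_2|\le t_0$. We require that
$\log\int e^{-W}dy=\mu_0+t_1$, and that under the normalized weight $e^{-W}$ the
function $W$ have mean $\mu_1$ and variance $\mu_2+t_2$. Here the $\mu_i$ are
constants and $\mu_2>t_0>0$.

Take $W=c_0+c_1\cos y+c_2\cos^2y$, with $(c_0,c_1,c_2)$ near $(0,1,0)$. At that
point the derivative of $\int W^ke^{-W}dy$ with respect to $c_j$ is
\[
-\int\cos^jy\;f_k(\cos y)\,e^{-\cos y}\,dy,\qquad f_k(u)=u^k-ku^{k-1},
\qquad j,k=0,1,2 .
\]
This matrix is invertible, because $f_0,f_1,f_2$ are a basis of the quadratic
polynomials. The inverse function theorem now provides $W$ for small $t_0$.

Fix an integer $M\ge2dJ/t_0$ and add angles $y_{x,1},\dots,y_{x,M}$ at each site,
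so that $D=d+M$. For a small $h>0$, chosen below, put
\begin{equation}
U=\sum_{x\in\Lambda'}\sum_{j=1}^M
W\big(y_{x,j};\,\chi_x/M,\ t_0\cos\theta_{x,1}\big)+h\,\ell^{d-1}m_F .
\label{eq:model}
\end{equation}
The wall term also comes from a translation invariant interaction. Indeed, attach
$h\cos\theta_{x,1}$ to the set $X=\{x,x-e_1,\dots,x-e_d\}$, and attach
$-h\cos\theta_{x,1}$ to $X\cup\{x+e_2\}$. The sum over the sets contained in
$\Lambda$ is $h\ell^{d-1}m_F$.

Let $\nu$ be the probability measure proportional to $e^{-U}\lambda$. Its
$\theta$-marginal is proportional to $e^{-h\ell^{d-1}m_F}\pi$. Given $\theta$, the
variable $Y=U-h\ell^{d-1}m_F-M\mu_1\ell^d$ is a sum of $O(N)$ independent, centered,
uniformly bounded terms. Its variance is $V-a$, where
\[
V=a+M\ell^d(\mu_2+t_0m)=\ell^d\big(V_0+V_1m+O(1/L)\big)
\]
with constants $V_0>V_1>0$.\\

\noindent{\it The micro-canonical ensemble.} Consider the energies
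\[
E=a+M\mu_1\ell^d+\xi,\qquad \xi=z\,\ell^{d-1/2},\qquad 0\le z\le1 .
\]
Then $K=a+\xi-Y-h\ell^{d-1}m_F$. These energies are admissible with a fixed
$\epsilon$, because $\nu\le e^{CN}\lambda$ and $\nu(K\ge a/2)\ge1/2$.

Let $g_\beta(k)=\beta^ak_+^be^{-\beta k}/\Gamma(a)$ be the Gamma density. By
(\ref{eq:P}), $P_E$ is proportional to $g_1(K)\,\nu$. Fix $\theta$ and put
$\tau=\xi/V=O(L^{-1/2})$. Let $\tilde\nu$ be the conditional law
$\nu(\cdot\,|\,\theta)$ tilted by $e^{\tau Y}$. Since
$g_1(k)=(1-\tau)^{-a}e^{-\tau k}g_{1-\tau}(k)$, we have
\begin{equation}
\nu\big(g_1(K)\,|\,\theta\big)
=(1-\tau)^{-a}\,e^{-\tau(a+\xi-h\ell^{d-1}m_F)}\;
\nu\big(e^{\tau Y}|\,\theta\big)\;\tilde\nu\big(g_{1-\tau}(K)\big).
\label{eq:tilt}
\end{equation}
By independence, $\log\nu(e^{\tau Y}|\theta)=\tau^2(V-a)/2+O(N\tau^3)$. Under
$\tilde\nu$, the variable $Y$ has mean $\xi-a\tau+O(N\tau^2)$ and variance $O(N)$.
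Since $\sqrt N\le L^{d-1}$, it follows that $K=a+a\tau+O(L^{d-1})$ with
$\tilde\nu$-probability at least $1/2$.

The maximum of $g_{1-\tau}$ is of order $N^{-1/2}$, and it is attained at
$b/(1-\tau)=a+a\tau+O(L^{d-1})$. The second derivative of $\log g_{1-\tau}(k)$ is
$-b/k^2$. Consequently
\begin{equation}
e^{-CL^{d-3/2}}\le\tilde\nu\big(g_{1-\tau}(K)\big)\le1 . \label{eq:gam}
\end{equation}
The logarithm of (\ref{eq:tilt}) is thus $-\xi^2/(2V)+O(L^{d-3/2})$, uniformly in
$\theta$ and $z$. So the $\theta$-marginal of $P_E$ is proportional to
\begin{equation}
\exp\Big(-\ell^{d-1}\big[\,h\,m_F+z^2f(m)\,\big]+O(L^{d-3/2})\Big)\,\pi(d\theta),
\qquad f(m)=\frac1{2(V_0+V_1m)} . \label{eq:marg}
\end{equation}

Given $\theta$, the law $P_E$ is proportional to $g_{1-\tau}(K)\,\tilde\nu$. For
$k\le CN$ we have $-b/k^2\le-1/(CN)$. With (\ref{eq:gam}) this gives
\begin{equation}
P_E\big(|K-a-a\xi/V|>L^{d-2/3}\ \big|\ \theta\big)\le e^{-L^{d-4/3}/C}.
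\label{eq:track}
\end{equation}

The function $f$ is decreasing. Define $0<z_1<z_2$ by
\[
z_1^2\,\big(f(-1)-f(1)\big)=h/2,\qquad z_2^2\,\big(f(-1/2)-f(1/2)\big)=3h .
\]
For $z\le z_2$, the oscillation of the square bracket in (\ref{eq:marg}) is at
most $h$ times a constant independent of $h$. We fix $h$ so small that this
oscillation is less than $\gamma_0/2$ and that $z_2\le1$. By (\ref{eq:peierls}), the
complement of $G_+\cup G_-$ then has $P_E$-probability at most
$e^{-\gamma_0\ell^{d-1}/3}$.

At $z=z_1$, every value of the bracket on $G_+$ exceeds every value on $G_-$ by at
least $h/2$. At $z=z_2$, every value on $G_-$ exceeds every value on $G_+$ by at
least $h$. Since $\pi(G_+)=\pi(G_-)$, the probability $P_E(G_+)$ tends to $0$ at
$z_1$ and to $1$ at $z_2$. It is continuous in $E$, so it equals $1/2$ at some
$z\in(z_1,z_2)$. Let $E_L$ be the corresponding energy.

At $E_L$, the values of $a\xi/V$ on $G_-$ exceed those on $G_+$ by at least
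$L^{d-1/2}/C$. Let $\phi$ be the indicator function of $G_+$. The exceptional
events above have super-polynomially small probability, and $K\le CN$. So
(\ref{eq:track}) gives
\begin{equation}
\langle\delta\phi\,\delta K\rangle
=\frac14\big(\langle K\,|\,G_+\rangle-\langle K\,|\,G_+^c\rangle\big)
\le-L^{d-1/2}/C . \label{eq:cov}
\end{equation}
By the Cauchy--Schwarz inequality, $\langle(\delta K)^2\rangle\ge N^{2-1/d}/C$.
Thus $v\ge N^{-1/d}/C$, which is much larger than $1/N$. The claims about $T_c/T$
and $1/c$ now follow from (\ref{eq:LPV}).

Next, (\ref{eq:R}) gives the identity
\[
R^2=\frac{\kappa^2}{K^2}-\frac{4\kappa}{K}+3-2x+x^2 .
\]
If both expansions (\ref{eq:Rugh}) held, it would follow that
$\langle R^2\rangle=o(1/N)$. But $1+x\le C$, so
$\langle R^2\rangle\ge v^2/C\ge N^{-2/d}/C$. As $d\ge2$, this is a contradiction.

Finally let $\Phi(E)=P_E(G_+)$, which takes values in $[0,1]$. By (\ref{eq:first})
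and (\ref{eq:cov}), $\Phi'(E_L)\ge\eta/C$. For $k\ge2$ and $t>0$, the standard
interpolation inequality on an interval gives
\[
|\Phi'(E_L)|\le C_k\Big(t^{-1}+t^{k-1}\sup_{[E_L,E_L+t]}|\Phi^{(k)}|\Big).
\]
Taking $t$ to be a large multiple of $1/\eta$ shows that the supremum is at least a
positive constant times $\eta^k$. Since $\sigma_\phi\le1$, the proof of Theorem 2
is complete.

\begin{references}
\bibitem{LPV} J. L. Lebowitz, J. K. Percus and L. Verlet, Phys. Rev. {\bf 153},
250 (1967).
\bibitem{R1} H. H. Rugh, Phys. Rev. Lett. {\bf 78}, 772 (1997).
\bibitem{R2} H. H. Rugh, {\it A geometric, dynamical approach to thermodynamics},
J. Phys. A {\bf 31}, 7761 (1998).
\bibitem{CO} N. Cancrini and S. Olla, {\it Ensemble dependence of fluctuations and
the canonical/micro-canonical equivalence of ensembles}, arXiv:1701.07705.
\bibitem{Davis} S. Davis, C. Ru\'{\i}z, C. Loyola, C. Femen\'{\i}as and J. Peralta,
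{\it Kinetic energy fluctuations and specific heat in generalized ensembles},
arXiv:2603.02168.
\bibitem{Georgii} H.-O. Georgii, J. Stat. Phys. {\bf 80}, 1341 (1995).
\bibitem{CG} Ph. Chomaz and F. Gulminelli, Nucl. Phys. A {\bf 647}, 153 (1999).
\bibitem{JSZ} W. Janke, P. Schierz and J. Zierenberg, {\it Transition barrier at a
first-order phase transition in the canonical and microcanonical ensemble},
arXiv:1707.05963.
\bibitem{Ruelle} D. Ruelle, {\it Statistical Mechanics: Rigorous Results}
(Benjamin, New York, 1969).
\bibitem{Sheffield} S. Sheffield, {\it Random surfaces}, Ast\'erisque {\bf 304}
(2005), Section 8.2.
\bibitem{CK} L. Casetti and M. Kastner, Physica A {\bf 384}, 318 (2007).
\bibitem{Ruelle70} D. Ruelle, Commun. Math. Phys. {\bf 18}, 127 (1970).
\bibitem{PHT} E. M. Pearson, T. Halicioglu and W. A. Tiller, Phys. Rev. A
{\bf 32}, 3030 (1985).
\bibitem{BCK} M. Biskup, L. Chayes and R. Koteck\'y, Europhys. Lett. {\bf 60}, 21
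(2002).
\bibitem{HR} C. R. Hobby and J. R. Rice, Proc. Amer. Math. Soc. {\bf 16}, 665
(1965).
\bibitem{Pisztora} A. Pisztora, Probab. Theory Relat. Fields {\bf 104}, 427 (1996).
\bibitem{Fisher} M. E. Fisher, Phys. Rev. {\bf 113}, 969 (1959).
\bibitem{BL} B. Bollob\'as and I. Leader, Combinatorica {\bf 11}, 299 (1991).
\bibitem{Timar} \'A. Tim\'ar, {\it Boundary-connectivity via graph theory}, Proc.
Amer. Math. Soc. {\bf 141}, 475 (2013), arXiv:0711.1713.
\end{references}

\end{document}
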